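\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\gain}{\mathrm{gain}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\kopt}{\textsc{$k$-opt Optimization}}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1.\ }}

\begin{document}

\title{Improving TSP tours using dynamic programming over bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-move turns one traveling salesman tour into another by exchanging $k$ edges. Cygan, Kowalik and Soca{\l}a proved that, for every fixed $k$, a best $k$-move can be found in time $O(n^{(1/4+\epsilon_k)k})$ and space $O(n^{(1/8+\epsilon_k)k})$, where $\epsilon_k\to 0$. Their proof and its later refinements depend on bounds for the pathwidth of bounded-degree graphs.

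We give a short proof of both bounds that needs no such result. We write the positions of the removed edges in binary, which turns the order constraints into identifications of bits, and run a dynamic program that handles the terms of the objective in an order shown to exist by a uniformly random choice. The only external tool is McDiarmid's inequality. The algorithm is deterministic and has $\epsilon_k=O(k^{-1/4}\sqrt{\log k})$.
\end{abstract}

\section{Introduction}

An instance of the Traveling Salesman Problem (TSP) is a complete graph on $n$ vertices with edge weights $w$, and a solution is a Hamiltonian cycle, or \emph{tour}, whose weight should be as small as possible. A classical way to look for a good tour, going back to Croes~\cite{croes} and Lin~\cite{lin}, is to apply \emph{$k$-moves} repeatedly. Such a move deletes $k$ edges of the current tour and inserts $k$ edges so that a tour is obtained again. Its \emph{gain} is the resulting decrease in weight. The problem \kopt\ asks for a $k$-move of maximum gain for a given tour.

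For fixed $k$, exhaustive search takes time $O(n^k)$, and Marx~\cite{marx} proved that the problem is $W[1]$-hard with parameter $k$. De~Berg, Buchin, Jansen and Woeginger~\cite{berg} lowered the exponent to $\lfloor 2k/3\rfloor+1$. Cygan, Kowalik and Soca{\l}a~\cite{cks} then reached time $O(n^{(1/4+\epsilon_k)k})$ and space $O(n^{(1/8+\epsilon_k)k})$, with $\epsilon_k\to0$. They split the tour into buckets and run a dynamic program over a tree decomposition of a graph of maximum degree four. The width is controlled by a theorem of Fomin, Gaspers, Saurabh and Stepanov~\cite{fgss}. That theorem is derived from the bound of Fomin and H{\o}ie~\cite{fh} on the pathwidth of cubic graphs, which in turn needs the bisection theorem of Monien and Preis~\cite{mp}. The space bound also uses the internal structure of these decompositions.

Later work has kept this scheme. Berendsohn, Kozma and Marx~\cite{bkm} stated it concisely in the language of constraint satisfaction and applied it to permutation patterns, using the same pathwidth theorem. Recently Gaspers~\cite{gaspers} found a new route to the pathwidth bounds, by sweeping a threshold through correlated Gaussian labels of the vertices. The basic form of his argument is short and can replace~\cite{fh,mp} in the chain above. With his sharper bounds, the bucketing argument gives time $O(n^{(253/1215+\epsilon_k)k})$.

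\heading{Our Results}
We prove the main theorem of~\cite{cks}, with the time bound and the space bound holding simultaneously, by a direct argument (Theorem~\ref{thm:main}). It uses no pathwidth or bisection theorem, no correlated labels and no buckets. The contribution is the simpler proof. We do not reach the smaller time exponent of~\cite{gaspers}, and we do not treat the separate results of~\cite{cks} on particular small values of $k$.

\heading{Our Approach}
A move is described by a reconnection pattern and the positions $f(1)<\dots<f(k)$ of the deleted edges. For a fixed pattern, the gain is a sum of about $\sqrt k$ terms, each involving about $\sqrt k$ positions. The obstacle is the order constraints, which tie the terms together. We remove them by guessing, for every $i$, the first bit in which $f(i)$ and $f(i+1)$ differ. This costs only a polylogarithmic factor. After the guess, the constraints between positions say only that certain bits are equal, so we merge those bits. We are left with a sum of functions of Boolean variables, with about $k\log_2 n$ occurrences of variables in total.

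Now process the terms in random order, remembering a variable from its first occurrence to its last. A variable with $r$ occurrences is remembered at the halfway point with probability $1-2^{1-r}$, and
\[
1-2^{1-r}\le r/4\qquad\text{for every integer } r\ge1 .
\]
This is the source of the constant $1/4$. The constant $1/8$ appears when the variables that live for more than half of the process are enumerated in an outer loop instead of being stored.

Several ingredients are borrowed. Connection patterns come from~\cite{berg,cks}, and~\cite{cks} also saves space by enumerating some variables in an outer loop. Replacing comparisons by equalities of binary prefixes is the idea behind range trees and segment trees. The form closest to ours is the reduction of Abo Khamis, Chichirim, Kormpa and Olteanu~\cite{ij} for intersection joins, and Bonnet, Iwata, Jansen and Kowalik~\cite{bijk} used range trees for $k$-moves in bounded-degree graphs. The dynamic program is ordinary variable elimination~\cite{bb}. Sweeping through random labels and applying a concentration bound is also the outline of~\cite{gaspers}. What we add is the observation that, on the level of bits, independent uniform labels already give both exponents of~\cite{cks}.

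\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$. Throughout, $k\ge2$ is fixed and $n\ge\max\{k,3\}$. Constants hidden in time and space bounds may depend on $k$, while those hidden in exponents and in $\epsilon_k$ are absolute. Reading, adding and comparing weights takes unit time.

\subsection{Connection patterns and embeddings}

We recall the description of moves from~\cite{berg,cks}. Orient the given tour and call its consecutive edges $e_0,\dots,e_{n-1}$. An \emph{embedding} is a function $f:[k]\to\{0,\dots,n-1\}$. Let $v_{2i-1}$ and $v_{2i}$ denote the tail and the head of $e_{f(i)}$. If $f$ is increasing, then deleting $e_{f(1)},\dots,e_{f(k)}$ leaves $k$ paths, possibly of length zero. The $i$-th path runs from $v_{2i}$ to $v_{2i+1}$, with indices modulo $2k$.

A \emph{connection pattern} is a perfect matching $M$ on $[2k]$. It is \emph{valid} if, together with the $k$ pairs $\{2i,2i+1\}$, it forms a single cycle. For valid $M$ and increasing $f$, the edges $v_pv_q$ with $pq\in M$ join the paths into a tour, so they define a $k$-move. Every $k$-move arises in this way. Indeed, each vertex receives as many edges as it loses, so the inserted edges are described by some matching $M$, and $M$ is valid because the result is connected.

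The number of patterns depends only on $k$. Hence it is enough to fix a valid $M$ and maximize
\begin{equation}\label{eq:gain}
\gain_M(f)=\sum_{i\in[k]}w(e_{f(i)})-\sum_{pq\in M}w(v_pv_q)
\end{equation}
over increasing embeddings $f$. We put $w(vv)=0$, so that~\eqref{eq:gain} is defined for all embeddings.

\subsection{Bounded differences}

\begin{theorem}[McDiarmid~\cite{mcd}]\label{thm:mcd}
Let $Y$ be a function of at most $m$ independent random variables, such that changing any one of them changes $Y$ by at most $b$. Then for every $\lambda>0$,
\[
\Pr[\,Y\ge\Ex Y+\lambda\,]\le\exp\bigl(-2\lambda^2/(mb^2)\bigr).
\]
\end{theorem}

\section{The algorithm}

Fix a valid pattern $M$ and put
\[
m=\lceil\sqrt k\,\rceil\ge 2,\qquad \ell=\lceil\log_2n\rceil,\qquad b=(m+2)\ell .
\]
Section~\ref{sec:setup} reduces our task to maximizing a sum of $m$ functions of at most $b$ Boolean variables each. Sections~\ref{sec:dp} and~\ref{sec:plan} show how to maximize any such sum, and Section~\ref{sec:main} collects the bounds.

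\subsection{Basic setup}\label{sec:setup}

\begin{lemma}\label{lem:split}
There are sets $S_1,\dots,S_m$ of size at most $m+2$ that cover $[k]$, and a decomposition $\gain_M=g_1+\dots+g_m$ in which $g_j$ depends only on the values $f(i)$ with $i\in S_j$.
\end{lemma}

\begin{proof}
For each $i\in[k]$, merge the vertices $2i-1$ and $2i$ of $M$ into a vertex $i$. This gives a $2$-regular multigraph on $[k]$, that is, a disjoint union of cycles, possibly of length one or two. List its $k\le m^2$ edges cycle by cycle, following each cycle around. Cut the list into $m$ consecutive, possibly empty, parts of at most $m$ edges, and let $S_j$ be the set of vertices touched by the $j$-th part. A part consists of whole cycles and at most two paths, so $|S_j|\le m+2$. In~\eqref{eq:gain}, assign $-w(v_pv_q)$ to the part that contains $pq$, and assign $w(e_{f(i)})$ to the first part with $i\in S_j$. Let $g_j$ be the sum assigned to the $j$-th part.
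\end{proof}

Next we dispose of the requirement that $f$ be increasing.

\begin{lemma}\label{lem:bits}
Maximizing $\gain_M$ over increasing embeddings reduces to $\ell^{k-1}$ instances of the following problem: maximize a sum of $m$ terms with values in $\mathbb{R}\cup\{-\infty\}$, each depending on a given set of at most $b$ Boolean variables. Each instance can be set up, and each term evaluated, in time polylogarithmic in $n$.
\end{lemma}

\begin{proof}
Write $f(i)$ in binary as $x_{i,1}\dots x_{i,\ell}$, most significant bit first. A choice of these $k\ell$ bits describes an increasing embedding if and only if, for some $d\in[\ell]^{k-1}$,
\begin{itemize}
\item[(B1)] $x_{i,h}=x_{i+1,h}$ for all $i<k$ and $h<d_i$,
\item[(B2)] $x_{i,d_i}=0$ and $x_{i+1,d_i}=1$ for all $i<k$, and
\item[(B3)] $f(i)\le n-1$ for all $i\le k$.
\end{itemize}
We create one instance for each $d$. To enforce (B1), merge the variables that it declares equal. Each $f(i)$ is still determined by $\ell$ variables, so the term $g_j$ of Lemma~\ref{lem:split} depends on at most $|S_j|\ell\le b$ variables. Each single equation or inequality in (B2) and (B3) concerns just one of the numbers $f(i)$. Redefine $g_j$ to be $-\infty$ whenever one of these conditions fails for some $f(i)$ with $i\in S_j$. This adds no variable to $g_j$. As the sets $S_j$ cover $[k]$, the sum $g_1+\dots+g_m$ equals $\gain_M(f)$ when (B2) and (B3) hold, and is $-\infty$ otherwise.
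\end{proof}

\subsection{Dynamic programming over an ordering of the terms}\label{sec:dp}

Consider one instance from Lemma~\ref{lem:bits}. Let $V_j$ be the set of variables of the term $g_j$, and let $V=V_1\cup\dots\cup V_m$. We use $O^*$ to suppress factors polylogarithmic in $n$. Note that $|V|\le mb=O^*(1)$.

\begin{definition}[plan]
A \emph{plan} consists of an ordering of the terms and a set $R\subseteq[m]\times[m]$. Number the terms in this order, and for $v\in V$ let $\first(v)$ and $\last(v)$ be the least and the greatest $j$ with $v\in V_j$. The \emph{guessed set} $Z$ and the \emph{bags} $B_1,\dots,B_m$ of the plan are
\[
Z=\{v\in V\mid(\first(v),\last(v))\in R\},\qquad
B_j=\{v\in V\setminus Z\mid\first(v)\le j\le\last(v)\}.
\]
\end{definition}

We specify $Z$ through $R$ only so that the number of plans, $m!\,2^{m^2}$, does not depend on $n$.

\begin{lemma}\label{lem:dp}
Given a plan whose bags have size at most $\beta$, an assignment maximizing $g_1+\dots+g_m$ can be found in time $O^*(2^{|Z|+\beta})$ and space $O^*(2^\beta)$.
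\end{lemma}

\begin{proof}
Try the assignments to $Z$ one after another, reusing space and keeping the best solution found. Fix one of them. For $\sigma:B_j\to\{0,1\}$, let $T_j[\sigma]$ be the maximum of $g_1+\dots+g_j$ over the assignments to $V\setminus Z$ that extend $\sigma$. With $B_0=\emptyset$ and $T_0[\emptyset]=0$, we have
\[
T_j[\sigma]=g_j(\sigma)+\max\bigl\{T_{j-1}[\tau]\bigm|\tau\text{ agrees with }\sigma\text{ on }B_{j-1}\cap B_j\bigr\}.
\]
Indeed, $\sigma$ determines $g_j$ because $V_j\setminus Z\subseteq B_j$. A variable $v\in B_j\setminus B_{j-1}$ has $\first(v)=j$, so only the values of $\sigma$ on $B_{j-1}\cap B_j$ affect the earlier terms.

One pass over $T_{j-1}$ computes the maximum in the recurrence for all assignments to $B_{j-1}\cap B_j$, and a second pass fills in $T_j$. Thus all tables take time and space $O^*(2^\beta)$. The largest entry of $T_m$ is the optimum for the fixed assignment to $Z$, and tracing back through the tables gives an assignment that attains it.
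\end{proof}

\subsection{A plan with small bags}\label{sec:plan}

\begin{lemma}\label{lem:plan}
Let $\lambda=b\sqrt{m\ln m}$. There is a plan in which every bag $B$ satisfies
\[
|Z|+|B|\le\frac{mb}4+3\lambda\qquad\text{and}\qquad|B|\le\frac{mb}8+2\lambda .
\]
\end{lemma}

\begin{proof}
Give each term $g_j$ an independent, uniformly distributed time $t_j\in[0,1]$, and order the terms by their times, which are distinct with probability one. For $v\in V$, let $\lo(v)$ and $\hi(v)$ be the smallest and the largest time of a term containing $v$. Put
\[
Z=\{v\in V\mid\hi(v)-\lo(v)>1/2\}.
\]
Once the times are fixed, membership in $Z$ depends only on the first and the last term containing $v$, so we have defined a plan. Call $v$ \emph{open at $p$} if
\[
\lo(v)<p<\hi(v)\le\lo(v)+1/2,
\]
and let $X_j$ be the number of variables outside $V_j$ that are open at $t_j$. The bag belonging to the term $g_j$ has at most $b+X_j$ elements.

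\heading{One variable}
Suppose that $v$ occurs in $r$ terms. It is open at $p$ exactly when the vector of their times lies in
\[
Q_p=\{y\in\mathbb{R}^r\mid\min y<p<\max y\le\min y+1/2\}.
\]
The sets $Q_p$ are translates of one another, and $Q_{1/2}\subseteq[0,1]^r$. So, if $q_v$ is their common volume, then $v$ is open at any fixed $p$ with probability at most $q_v$, and equality holds for $p=1/2$. To compute $q_v$, choose which coordinate is smallest and write its value as $p-s$, where $0<s<1/2$. The other coordinates lie in $[p-s,\,p-s+1/2]$, but not all of them lie in $[p-s,\,p]$. Hence
\begin{equation}\label{eq:eighth}
q_v=r\int_0^{1/2}\bigl(2^{1-r}-s^{r-1}\bigr)\,ds=\frac{r-1}{2^r}\le\frac r8 .
\end{equation}
Moreover, the event $\lo(v)<1/2<\hi(v)$ is the disjoint union of the events that $v\in Z$ and that $v$ is open at $1/2$. Therefore
\begin{equation}\label{eq:quarter}
\Pr[v\in Z]+q_v=1-2^{1-r}\le\frac r4 .
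\end{equation}
The inequalities in~\eqref{eq:eighth} and~\eqref{eq:quarter} are checked directly for $r\le3$ and are obvious for $r\ge4$.

\heading{All variables}
The total number of occurrences is $\sum_j|V_j|\le mb$. Writing $\mu=\sum_vq_v$ and summing~\eqref{eq:eighth} and~\eqref{eq:quarter} over $v$, we obtain
\begin{equation}\label{eq:means}
\mu\le mb/8\qquad\text{and}\qquad\Ex|Z|+\mu\le mb/4 .
\end{equation}
Changing $t_i$ affects $\lo(v)$ and $\hi(v)$ only for $v\in V_i$. So it changes $|Z|$ by at most $b$, and Theorem~\ref{thm:mcd} gives $\Pr[\,|Z|\ge\Ex|Z|+\lambda\,]\le m^{-2}$. Next, fix $j$ and condition on $t_j$. For $v\notin V_j$, the times of the terms containing $v$ remain independent and uniform, so the conditional expectation of $X_j$ is at most $\mu$. Changing $t_i$ with $i\ne j$ changes $X_j$ by at most $b$, so Theorem~\ref{thm:mcd} gives $\Pr[X_j\ge\mu+\lambda]\le m^{-2}$.

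Since $(m+1)/m^2<1$, there are distinct times for which $|Z|\le\Ex|Z|+\lambda$ and $X_j\le\mu+\lambda$ for all $j$. As $b\le\lambda$, every bag then has at most $\mu+2\lambda$ elements, and the lemma follows from~\eqref{eq:means}.
\end{proof}

\subsection{An algorithm running in time $O(n^{(1/4+\epsilon_k)k})$ and space $O(n^{(1/8+\epsilon_k)k})$}\label{sec:main}

\begin{theorem}\label{thm:main}
There is a sequence $\epsilon_k=O(k^{-1/4}\sqrt{\log k})$ such that, for every fixed $k\ge2$, a deterministic algorithm solves \kopt\ in time $O(n^{(1/4+\epsilon_k)k})$ and space $O(n^{(1/8+\epsilon_k)k})$.
\end{theorem}

\begin{proof}
Go through all valid patterns and, for each, through the $\ell^{k-1}=O^*(1)$ instances of Lemma~\ref{lem:bits}. For each instance, find a plan as in Lemma~\ref{lem:plan} by examining all $m!\,2^{m^2}$ plans, which takes time $O^*(1)$. Then solve the instance by Lemma~\ref{lem:dp}. Return the best move found.

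This takes time $O^*(2^{mb/4+3\lambda})$ and, apart from the input, space $O^*(2^{mb/8+2\lambda})$. By the choice of $m$ and $b$,
\[
mb=m(m+2)\,\ell=\bigl(k+O(\sqrt k)\bigr)\,\ell
\qquad\text{and}\qquad
\lambda=(m+2)\sqrt{m\ln m}\;\ell=O\bigl(k^{3/4}\sqrt{\log k}\bigr)\,\ell .
\]
Since $2^\ell<2n$, the time is $O(n^{k/4+O(k^{3/4}\sqrt{\log k})})$ and the space is $O(n^{k/8+O(k^{3/4}\sqrt{\log k})})$. Here the error terms in the exponents also absorb the polylogarithmic factors and the $O(n^2)$ size of the input.
\end{proof}

\end{document}
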